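\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\zz}{{\bf z}}
\newcommand{\dd}{{\bf d}}
\DeclareMathOperator{\Aut}{Aut}

\title[Piecewise polynomiality by residues]{A residue proof that the double Gromov-Witten invariants of Hirzebruch surfaces are piecewise polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila and Brugall\'e showed that the double Gromov-Witten invariants of Hirzebruch surfaces are piecewise polynomial, and they found the degree and the parity of the pieces. We give a short proof of these results. In place of Ehrhart theory we use an induction on the number of floors of a floor diagram, whose step is the residue theorem in one variable.
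\end{abstract}

\maketitle

\section{Introduction}

\emph{Double Hurwitz numbers} enumerate the covers of $\CC P^1$ with given ramification over $0$ and $\infty$ and simple branching over fixed other points. Goulden, Jackson, and Vakil discovered that they depend piecewise polynomially on the ramification orders \cite{GJV}. This was later explained by Cavalieri, Johnson, and Markwig through flows on graphs \cite{CJM}, and by Johnson through the infinite wedge \cite{Joh}.

Ardila and Brugall\'e found the same behavior one dimension higher, for curves in a Hirzebruch surface with given contact orders along two disjoint sections \cite{AB}. Hahn and Reda carried their method over to the toric surfaces of $h$-transverse polygons \cite{HR}. The purpose of this note is to prove the theorems of Ardila and Brugall\'e by more elementary means.

\bigskip
\noindent\emph{Results.}
Fix integers $a\ge1$ and $g,n_1,n_2\ge0$ with $n=n_1+n_2\ge1$. (For $n=0$ there are no variables.) Write $\zz=(z_1,\dots,z_n)=(\xx,\yy)\in\ZZ^{n_1}\times\ZZ^{n_2}$ and $z_S=\sum_{i\in S}z_i$. For $k\ge0$ let
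\[
\Lambda_k=\{\zz\in\ZZ^n \mid z_1+\dots+z_n+ak=0\}.
\]
Each $\zz\in\Lambda_k$ without zero entries gives a double Gromov-Witten invariant $F^{n_1,n_2}_{a,k,g}(\xx,\yy)$ of the surface $\F_k$; see Section \ref{sec:GW}. Since $k=-\frac1a\sum z_i$ is a linear function of $\zz$, we denote this number by $F(\zz)$ and treat all $k$ together. Consider the linear forms
\begin{equation}\label{eq:walls}
z_S+rk\quad(S\subseteq[n],\ 0\le r\le a),\qquad\qquad y_i-y_j\quad(1\le i<j\le n_2).
\end{equation}

\begin{definition}
Two points of the domain of $F$ lie in the same \emph{cell} if each form in \eqref{eq:walls} has the same sign ($+$, $0$, or $-$) at both. A cell is a \emph{chamber} if no form vanishes on it, except possibly those with $S=\emptyset$ or $S=[n]$, which are multiples of $k$.
\end{definition}

The chambers of \cite{AB} are the slices of these chambers by $\Lambda_k$.

\begin{theorem}\label{th:main}
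On each cell, $F$ agrees with a polynomial in $(\xx,\yy)$. In particular, for every $k\ge0$, the function $F^{n_1,n_2}_{a,k,g}$ is polynomial on each chamber of the hyperplane arrangement that \eqref{eq:walls} defines in $\Lambda_k$.
\end{theorem}

A chamber consists of the points of a lattice in an open cone of $\RR^n$ (if $k>0$) or of the hyperplane $\sum z_i=0$ (if $k=0$). Its polynomial is therefore unique as a function on that space, and we call it a \emph{polynomial piece} of $F$.

\begin{theorem}\label{th:degree}
Let $D=n_2+3g+2a-2$. Every polynomial piece $P$ of $F$ satisfies $P(-\zz)=(-1)^DP(\zz)$. Its degree is exactly $D$, unless $a=1$ and $g>0$, in which case $F=0$.
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{AB}, stated uniformly in $k$ as in \cite{HR}, and with the trivial vanishing case made explicit.

\bigskip
\noindent\emph{Techniques.}
Like \cite{AB}, we begin with the floor diagrams of Brugall\'e and Mikhalkin \cite{BM}, which write $F$ as a finite sum of weighted counts of flows. From there, the proof in \cite{AB} uses the Blakley-Sturmfels theorem on vector partition functions, the unimodularity of the root system of type $A$, a theorem of Brion and Vergne on integrals over polytopes, and Ehrhart reciprocity. The first and the last of these must also be extended to weighted counts.

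We need none of these results. A weighted count of flows is a coefficient of a product of rational functions, one for each edge. Taking a residue in the variable of the first floor merges that floor with a neighbor, and leaves products of the same kind. Polynomiality, the walls, the parity, and the upper bound on the degree all follow from this one induction. A single explicit graph gives the lower bound.

The idea of counting flows by residues is not new. The closest work is that of Baldoni, De Loera, and Vergne \cite{BDV,BV} on flow polytopes, and that of Szenes and Vergne \cite{SV} on general partition functions. We borrow their point of view but do not use their formulas. What we add is a choice of edge factors that is stable under a single residue, so that no multidimensional residue theory is required.

Apart from the residue theorem, the only result we quote is the tropical correspondence theorem. No statement of \cite{AB} is used.

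\bigskip
\noindent\emph{Organization.}
Sections \ref{sec:GW} and \ref{sec:floor} review the invariants and their expression by floor diagrams; a reader who knows this material only needs the notation of \eqref{eq:floor}. Section \ref{sec:residue} contains the induction, and Section \ref{sec:proof} deduces the two theorems. Section \ref{sec:example} gives an example and Section \ref{sec:remarks} some final comments.

\section{Double Gromov-Witten invariants of Hirzebruch surfaces}\label{sec:GW}

The ruled surface $\F_k=\mathbb P(\mathcal O_{\CC P^1}(k)\oplus\mathcal O_{\CC P^1})$ has two disjoint sections $B_k$ and $E_k$, with $B_k^2=k$ and $E_k^2=-k$. A curve has \emph{bidegree} $(a,b)$ if it is homologous to $a$ copies of $B_k$ plus $b$ fibers. Its intersection numbers with $B_k$ and $E_k$ are then $ak+b$ and $b$.

Let $\zz=(\xx,\yy)\in\Lambda_k$ have no zero entry, and set
\[
b=\sum_{z_i>0}z_i,\qquad \ell=2a+g+n_2-1.
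\]
The \emph{double Gromov-Witten invariant} $F(\zz)$ is the number of irreducible curves in $\F_k$ of bidegree $(a,b)$ and geometric genus $g$ that pass through $\ell$ generic points and have one contact of order $|z_i|$ for each $i\in[n]$. This contact is with $B_k$ if $z_i<0$ and with $E_k$ if $z_i>0$. The contacts given by $\xx$ occur at prescribed generic points, while those given by $\yy$ are neither prescribed nor labeled.

We write $\Aut(\yy)$ for the group of permutations of $[n_2]$ that fix the vector $\yy$.

\section{Floor diagrams}\label{sec:floor}

By a \emph{graph on $[a]$} we mean a connected multigraph without loops on the vertex set $[a]$, each edge being directed from its smaller endpoint to its larger one. For $\dd\in\ZZ^a$, a \emph{$\dd$-flow} gives a positive integer weight $w_e$ to each edge, so that at every vertex $v$ the outgoing weight minus the incoming weight is $d_v$. There are finitely many $\dd$-flows, since an edge leaving $v$ has weight at most $d_1+\dots+d_v$.

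We call the elements $i\in[n]$ \emph{ends}. They are \emph{fixed} if $i\le n_1$ and \emph{free} otherwise.

\begin{definition}
A \emph{shape} $(G,\pi,\prec)$ for $\zz$ consists of
\begin{enumerate}
\item a graph $G$ on $[a]$ with $a+g-1$ edges;
\item a map $\pi:[n]\to[a]$ attaching each end to a vertex;
\item a total order $\prec$ on the $\ell$ vertices, edges, and free ends. It extends the order of $[a]$, puts each edge between its endpoints, and puts a free end $i$ before $\pi(i)$ if $z_i<0$ and after $\pi(i)$ if $z_i>0$.
\end{enumerate}
Shapes that differ only in the names of their edges are identified. A \emph{floor diagram} is a shape together with a $\dd^\pi$-flow on $G$, where
\begin{equation}\label{eq:d}
d^\pi_v=-k-\sum_{\pi(i)=v}z_i .
\end{equation}
\end{definition}

\begin{theorem}\label{th:floor}
We have
\begin{equation}\label{eq:floor}
F(\zz)=\frac{|y_1\cdots y_{n_2}|}{|\Aut(\yy)|}\ \sum_{(G,\pi,\prec)}\ \ \sum_{\dd^\pi\text{-flows }w}\ \ \prod_{e\in E(G)}w_e^2 .
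\end{equation}
\end{theorem}

This is the floor diagram formula of \cite{BM}, with tangencies along both sections as in \cite[Theorem 3.4]{AB} and \cite{CJMR}. For completeness we derive it from the correspondence theorem, following the argument of \cite{BM}.

Here a \emph{tropical curve} is a connected trivalent metric graph $T$ of first Betti number $g$, with a continuous map to $\RR^2$ that is affine with integer derivative on each edge. At each vertex $V$ the three outgoing derivatives span $\RR^2$ and are \emph{balanced}, meaning that they sum to zero. Let $m_V$ be the absolute value of the determinant of any two of them. We require $T$ to have $2a+n$ unbounded ends: $a$ with derivative $(0,-1)$, $a$ with derivative $(k,1)$, and for each $i\in[n]$ one labeled $i$ with derivative $(z_i,0)$.

\begin{theorem}[Correspondence theorem]\label{th:corr}
Choose generic points $\omega_1,\dots,\omega_\ell\in\RR^2$, and a generic horizontal line for each fixed end. Then
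\[
|\Aut(\yy)|\,F(\zz)=\frac1{|x_1\cdots x_{n_1}|}\sum_T\prod_V m_V,
\]
where $T$ runs over the finitely many tropical curves through the points whose fixed ends lie on their lines. In each of these curves, every two-sided infinite path joining two ends that are not fixed passes through some $\omega_i$.
\end{theorem}

Without tangency conditions this is \cite[Theorem 1 and Lemma 4.20]{Mik}. For tangency conditions along the toric boundary, see \cite[Theorem 2]{Shu} and \cite[Theorems 1.1 and 1.2]{MR}, and also \cite[Section 3]{CJMR} for the last assertion.

\begin{proof}[Proof of Theorem \ref{th:floor}]
Place the points and lines at distinct heights in the strip $\RR\times(-1,1)$, with $\omega_1,\dots,\omega_\ell$ ordered from left to right and very far apart. Let $T$ be a curve counted in Theorem \ref{th:corr}.

\emph{All vertices lie in the strip.} Suppose that a highest vertex lies above it. Any edge going up from this vertex is an end with derivative $(k,1)$. By balancing and spanning, there is exactly one such edge, and one of the other two edges is horizontal. The horizontal edge is a free end, or it leads to another highest vertex with its own upward end. In both cases a path outside the strip joins two ends that are not fixed, which is impossible. The same argument applies below the strip.

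\emph{The curve gives a floor diagram.} Remove the open horizontal edges from $T$, and call the remaining components \emph{floors}. Each floor has an upward end, at its highest vertex, so there are $a'\le a$ floors. Contracting the floors in $T$ leaves a connected graph of first Betti number $g'\le g$. Hence $T$ has $a'+g'-1$ bounded horizontal edges.

By balancing, the horizontal components of the derivatives crossing a generic vertical line add up, in absolute value, to $ak+b$. The number of edges of $T$ is also fixed. So the part of a floor inside the strip has width bounded independently of the configuration, and each floor contains at most one $\omega_i$. A horizontal edge contains at most one $\omega_i$ too, and a fixed end contains none. Therefore
\[
2a+g+n_2-1=\ell\le a'+(a'+g'-1)+n_2 .
\]
It follows that $a'=a$ and $g'=g$, and that the points are in bijection with the floors, bounded horizontal edges, and free ends. The order of the points defines $\prec$, and since they are far apart we obtain a shape whose vertices are the floors.

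Give weight $w>0$ to a horizontal edge with derivative $\pm(w,0)$. Each floor has just one upward end, so by balancing its abscissa is a piecewise linear function of the height. The slope of this function is $0$ at the bottom and $k$ at the top. It increases by the weight of each horizontal edge attached on the left, and decreases by the weight of each one attached on the right. This says that the weights form a $\dd^\pi$-flow.

\emph{Each floor diagram comes from exactly one curve.} The diagram gives each horizontal edge its weight and its height, namely that of its point or line. This determines each floor up to horizontal translation, and the point of the floor fixes the translation. Because the points are far apart, condition (3) ensures that each horizontal edge runs in the right direction and contains its point.

Finally, $m_V$ is the weight of the horizontal edge at $V$. Thus $\prod m_V=\prod|z_i|\prod w_e^2$, and \eqref{eq:floor} follows.
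\end{proof}

\section{Weighted partition functions and residues}\label{sec:residue}

For the induction we let the exponents in \eqref{eq:floor} vary. Given a graph $G$ on $[a]$ and an integer $p_e\ge2$ for each edge, put $|p|=\sum p_e$ and
\[
K_{G,p}(\dd)=\sum_{\dd\text{-flows }w}\ \prod_{e\in E(G)}w_e^{\,p_e-1}.
\]
Say that a polynomial has \emph{type $N$} if it is a rational linear combination, possibly zero, of monomials of degrees $N,N-2,N-4,\dots$.

\begin{proposition}\label{prop:flows}
For $\dd\in\ZZ^a$ with $\sum d_v=0$, the number $K_{G,p}(\dd)$ is the value at $\dd$ of a polynomial of type $|p|-a+1$. This polynomial depends only on $G$, $p$, and the signs of the subset sums $d_I=\sum_{v\in I}d_v$ for $I\subseteq[a]$.
\end{proposition}

The proof uses the series $f_p(t)=\sum_{w\ge1}w^{p-1}t^w$ for integers $p\ge2$. They satisfy
\[
f_2(t)=\frac{t}{(1-t)^2}=f_2(1/t),\qquad f_{p+1}(t)=t f_p'(t).
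\]
Hence $f_p$ is a rational function whose only pole is at $t=1$, of order $p$, and
\begin{equation}\label{eq:flip}
f_p(1/t)=(-1)^pf_p(t).
\end{equation}
In particular $f_p(\infty)=0$. From \eqref{eq:flip} and Taylor's formula we get the expansions at $u=0$
\begin{equation}\label{eq:expand}
f_p(e^u)\in u^{-p}\,\QQ[[u^2]],\qquad\qquad f_p(e^ut)=\sum_{s\ge0}f_{p+s}(t)\,\frac{u^s}{s!}\quad(t\ne1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:flows}]
We use induction on $a$. If $a=1$ there are no edges and $K_{G,p}=1$. Let $a\ge2$. The vertex $1$ has at least one outgoing edge and no incoming edge, so $K_{G,p}(\dd)=0$ if $d_1\le0$. Assume that $d_1>0$.

For $0<|t_1|<\dots<|t_a|$, multiplying out the series gives
\[
R_{G,p}(t_1,\dots,t_a):=\prod_{e:\,i\to j}f_{p_e}(t_i/t_j)=\sum_{\dd}K_{G,p}(\dd)\,t_1^{d_1}\cdots t_a^{d_a}.
\]
Fix $t_2,\dots,t_a$. The rational form $t_1^{-d_1-1}R_{G,p}\,dt_1$ is regular at infinity. Its poles lie at $t_1=0$ or at $t_1=t_j$, where $j$ is a neighbor of $1$, and its residues sum to zero. Using the coordinate $t_1=t_je^u$ near $t_j$, we obtain
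\begin{equation}\label{eq:residue}
[t_1^{d_1}]\,R_{G,p}=-\sum_{j}t_j^{-d_1}\,[u^{-1}]\Big(e^{-d_1u}\,R_{G,p}(t_je^u,t_2,\dots,t_a)\Big),
\end{equation}
where brackets denote coefficients.

Consider the summand of a neighbor $j$. Let $G_j$ be the graph on $\{2,\dots,a\}$ obtained by deleting the edges $1\to j$ and merging $1$ into $j$. It is connected and has no loops. Let $m$ be the sum of the $p_e$ over the deleted edges. We expand in $u$ by \eqref{eq:expand}.
\begin{itemize}
\item The exponential gives rational multiples of $d_1^{\,q}u^q$ with $q\ge0$.
\item The deleted edges together give rational multiples of $u^{2h-m}$ with $h\ge0$.
\item The other edges are those of $G_j$. Together they give rational multiples of $u^sR_{G_j,p'}(t_2,\dots,t_a)$ with $s\ge0$, all $p'_e\ge p_e$, and $|p'|=|p|-m+s$. Here an edge $1\to i$ with $i<j$ becomes an edge $i\to j$, which by \eqref{eq:flip} only costs a sign.
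\end{itemize}
The coefficient of $u^{-1}$ collects the finitely many terms with $q+2h-m+s=-1$, that is,
\begin{equation}\label{eq:count}
q+|p'|=|p|-1-2h.
\end{equation}
Now compare the coefficients of $t_2^{d_2}\cdots t_a^{d_a}$ in \eqref{eq:residue}, on the domain $0<|t_2|<\dots<|t_a|$. The result is a finite sum
\begin{equation}\label{eq:recursion}
K_{G,p}(\dd)=\sum_{j,q,p'}c_{j,q,p'}\ d_1^{\,q}\ K_{G_j,p'}(d_2,\dots,d_j+d_1,\dots,d_a),
\end{equation}
with rational constants $c_{j,q,p'}$ that do not depend on $\dd$.

Every subset sum of $(d_2,\dots,d_j+d_1,\dots,d_a)$ is a subset sum of $\dd$. So, by induction, each term of \eqref{eq:recursion} is given by a single polynomial once the signs of the $d_I$ are fixed. By \eqref{eq:count} this polynomial has type $q+|p'|-(a-1)+1=|p|-a+1-2h$, and hence it has type $|p|-a+1$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:degree}}\label{sec:proof}

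\subsection{Proof of Theorem \ref{th:main}}
We show that $F$ agrees on each cell with a polynomial of type $D$.

On a cell, the finite set of shapes and the number $|\Aut(\yy)|$ are constant, and $|y_1\cdots y_{n_2}|=\pm y_1\cdots y_{n_2}$ with a constant sign. The inner sum of \eqref{eq:floor} is $K_{G,p}(\dd^\pi)$ with all $p_e=3$. By \eqref{eq:d}, the vector $\dd^\pi$ is a linear function of $\zz$, its entries sum to zero, and its subset sums
\[
d^\pi_I=-\big(z_{\pi^{-1}(I)}+|I|\,k\big)
\]
have constant signs on the cell. Proposition \ref{prop:flows} now shows that $F$ is a polynomial there, of type
\[
n_2+3(a+g-1)-a+1=D.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:degree}}
A polynomial of type $D$ has the stated parity and has degree at most $D$. It remains to bound the degree from below.

If $a=1$ and $g>0$ there is no shape, so $F=0$. If $a=1$ and $g=0$, then on each chamber $F$ is a positive multiple of $|y_1\cdots y_{n_2}|$, and $D=n_2$.

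Let $a\ge2$ and fix a chamber. Take a path $v_1,\dots,v_a$, and attach the end $1$ to $v_1$ and all other ends to $v_a$. Condition \eqref{eq:d} asks for a net flow $-(z_1+rk)$ from $v_r$ to $v_{r+1}$, for $1\le r<a$. This quantity has a constant nonzero sign on the chamber. (If $n=1$ it equals $(a-r)k$, and $k>0$.) Direct each edge according to this sign. A path has no cycle, so we can number the vertices in such a way that all edges increase. Replace the edge $v_1v_2$ by $g+1$ parallel edges, and choose any order $\prec$ that gives a shape. All terms of \eqref{eq:floor} are nonnegative, so on the chamber
\begin{equation}\label{eq:lower}
F(\zz)\ \ge\ |y_1\cdots y_{n_2}|\ \Gamma_g(|z_1+k|)\prod_{r=2}^{a-1}(z_1+rk)^2,
\end{equation}
where $\Gamma_g(w)$ is the sum of $(w_0\cdots w_g)^2$ over the positive integers with $w_0+\dots+w_g=w$.

The terms with $\frac{w}{2g+2}\le w_1,\dots,w_g\le\frac{w}{g+1}$ show that $\Gamma_g(w)\ge c\,w^{3g+2}$ for some $c>0$ and all large $w$. The chamber contains all positive integer multiples $N\zz$ of its points, and by \eqref{eq:lower} the values $F(N\zz)$ grow at least like
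\[
N^{n_2+(3g+2)+2(a-2)}=N^D.
\]
So the degree is exactly $D$. \qed

\begin{remark}
One may also ask for the degree of $P$ restricted to a single $\Lambda_k$ with $k>0$, when $n\ge2$. If the slice of the chamber has a full-dimensional recession cone, it contains a ray $\zz+N\zz'$ with all $z_i'\ne0$. Then \eqref{eq:lower} shows that the restriction still has degree $D$.

On any other slice some nonconstant form of \eqref{eq:walls} is bounded, so the values of $F$ on that slice alone do not determine a polynomial. There the degree of the restriction can drop. For instance, take $a=3$, $g=1$, $(n_1,n_2)=(2,0)$, and the chamber $-2k<x_1<-k$. Exchanging $x_1$ and $x_2$ preserves both $F$ and the chamber. So $P$ restricts to an even function of $x_1-x_2$ on $\Lambda_k$, although $D=7$.
\end{remark}

\section{Example}\label{sec:example}

Let $a=2$. The only graph consists of $g+1$ parallel edges, and \eqref{eq:residue} becomes
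\[
\Gamma_g(w)=-[u^{-1}]\,e^{-wu}f_3(e^u)^{g+1}\qquad(w>0).
\]
Since $f_3(e^u)=-2u^{-3}+\frac{u}{120}+O(u^3)$, we find $\Gamma_0(w)=w^2$ and $\Gamma_1(w)=(w^5-w)/30$.

Now take $(n_1,n_2)=(2,1)$ and the chamber $-k<x_1,x_2,y_1<0$. We have $d_1^\pi>0$ exactly when at most one end is attached to the second vertex. The free end has $g+3$ possible positions in $\prec$ if it is attached there, and one position otherwise. Thus
\[
F(x_1,x_2,y_1)=-y_1\big(\Gamma_g(k)+\Gamma_g(x_1+k)+\Gamma_g(x_2+k)+(g+3)\,\Gamma_g(y_1+k)\big),
\]
in agreement with the last row of \cite[Table 1]{AB}. With $k=-\frac12(x_1+x_2+y_1)$, this is a polynomial of type and degree $3g+3$.

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The forms $y_i-y_j$ entered the proof of Theorem \ref{th:main} only through $|\Aut(\yy)|$. Hence $|\Aut(\yy)|\,F$ is polynomial on the larger cells defined by the forms $z_S+rk$ alone.

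\item Proposition \ref{prop:flows} allows any vector $\dd$ of sum zero. It therefore applies to the floor diagrams of \cite{HR}, whose floors have different divergences. With all $p_e=2$, it also applies to the sums over flows that compute double Hurwitz numbers in \cite{CJM}.

\item The recursion \eqref{eq:recursion} computes every polynomial piece, and the chamber enters only through the test $d_1>0$ at each step. It may be a useful starting point for the wall-crossing formulas asked for in \cite[Section 7]{AB}, which we have not pursued.
\end{itemize}

\end{document}
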